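\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{cvn}[theorem]{Convention}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\uas}{$\omega$-almost surely}

\begin{document}

\title{Relatively hyperbolic groups:\\ recognition from asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that a finitely generated group is hyperbolic relative to wide subgroups if and only if, in each of its asymptotic cones, each maximal subset without cut-points has linear divergence. No collection of subsets of the group is given in advance, and no uniformity is assumed. Thus this class of groups, known to be closed under quasi-isometry, is determined by the bi-Lipschitz types of the asymptotic cones alone. For virtually nilpotent peripheral subgroups of a given Hirsch length $n\geq 2$ the topology of the cones suffices: the condition is that the maximal subsets without cut-points be homeomorphic to $\R^n$.
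\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Rigidity result}

Quasi-isometric groups have bi-Lipschitz equivalent asymptotic cones, and the converse is far from true. It is therefore natural to ask which geometric properties of a group can be recognized from its cones.

\medskip

\textit{Examples of classes of groups recognized by their asymptotic cones:}
\begin{enumerate}
\item a group is hyperbolic if and only if all its cones are real trees (\cite{Gr2}, \cite{Dr1});
\item a group is virtually nilpotent if and only if all its cones are locally compact (\cite{Gr1}, \cite{Pa}, \cite{Dr1});
\item an infinite group has linear divergence if and only if it is \emph{wide}, that is, none of its cones has a cut-point \cite{DMS}.
\end{enumerate}

Among wide groups are the direct products of two infinite groups, the uniform lattices of higher rank, and the groups satisfying a law that are not virtually cyclic \cite{DS}. So the peripheral subgroups of non-uniform rank one lattices (in dimension at least three) and of limit groups are wide.

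Asymptotic cones have been used in the study of relative hyperbolicity since the work of Dru\c{t}u, Osin and Sapir \cite[Theorem 1.11]{DS}, who showed that $G$ is hyperbolic relative to $H_1,\dots,H_m$ exactly when its cones are tree-graded with respect to the limits of the left cosets of the $H_j$. Dru\c{t}u \cite{Dr2} then showed that the cosets can be replaced by an arbitrary collection $\aaa$ of subsets of $G$, and deduced that relative hyperbolicity is invariant under quasi-isometry. In both results the pieces of all the cones are required to come from one collection of subsets of the group. A quasi-isometry transports such a collection. A family of unrelated maps between cones does not. The purpose of this paper is to recover the collection from the cones.

\begin{cvn}
All groups are finitely generated, and so are peripheral subgroups. A family of peripheral subgroups of $G$ is finite. We allow the empty family, in which case $G$ is hyperbolic, and the family $\{G\}$.
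\end{cvn}

\begin{theorem}[invariance, Theorem \ref{inv}]\label{iinv}
Let $G$ be hyperbolic relative to wide subgroups $H_1,\dots,H_m$. Let $G'$ be a group each asymptotic cone of which is bi-Lipschitz equivalent to some asymptotic cone of $G$. Then $G'$ is hyperbolic relative to wide subgroups $H_1',\dots,H_l'$, and every cone of every $H_i'$ is bi-Lipschitz equivalent to a cone of some $H_j$.
\end{theorem}

The bi-Lipschitz constants may depend on the cone, and $G'$ need not be finitely presented.

One cone is not enough: there are non-hyperbolic groups having a cone which is a real tree \cite{TV}. Neither can the hypothesis on the peripheral subgroups be omitted. Osin and Sapir \cite{OS} proved that, under the Continuum Hypothesis, a cone of a group which has cut-points is determined by its maximal subsets without cut-points. A mapping class group $M$ of a closed surface of genus at least two has cut-points in all its cones \cite{Be}, so under that hypothesis $M$ and $M*\Z$ have the same cones. Yet $M$ is not hyperbolic relative to proper subgroups \cite{BDM}.

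\subsection{Intrinsic characterizations of relative hyperbolicity}

By a \emph{piece} of a complete geodesic space we always mean a maximal path-connected subset without cut-points which is not a singleton. Pieces depend only on the topology of the space.

\begin{definition}\label{dwide}
Let $\lambda\geq1$. A geodesic space $P$ is \emph{$\lambda$-wide} if it is unbounded and for all $a,b,c\in P$ there is a path from $a$ to $b$, of length at most $\lambda\,\dist(a,b)$, which avoids the open ball of center $c$ and radius $\dist(c,\{a,b\})/\lambda$. The space $P$ \emph{has linear divergence} if it is $\lambda$-wide for some $\lambda$.
\end{definition}

Theorem \ref{iinv} is a consequence of the following.

\begin{theorem}[Theorem \ref{char}]\label{ichar}
A group is hyperbolic relative to wide subgroups if and only if every piece of every one of its asymptotic cones has linear divergence.
\end{theorem}

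When there are no pieces this is example 1 above, and when each cone is a single piece it is example 3. Behind it lies a statement about metric spaces.

\begin{theorem}[Theorem \ref{metric}]\label{imetric}
Let $X$ be a geodesic space such that every piece of every asymptotic cone of $X$ has linear divergence. Then all these pieces are $\lambda$-wide for the same $\lambda$. Moreover $X$ is asymptotically tree-graded with respect to a collection $\aaa$, invariant under all isometries of $X$, whose limit sets in each cone are exactly the pieces.
\end{theorem}

For groups one can go further, and replace the metric hypothesis by a topological one. The next result contains example 1 and is a relative form of example 2.

\begin{theorem}[topological recognition, Theorem \ref{top}]\label{itop}
Let $G$ be a group and let $n\geq2$. The following are equivalent:
\begin{itemize}
\item[(1)] $G$ is hyperbolic relative to virtually nilpotent subgroups of Hirsch length $n$;
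\item[(2)] every piece of every asymptotic cone of $G$ is homeomorphic to $\R^n$;
\item[(3)] every piece of every asymptotic cone of $G$ is an $(n-1)$-connected topological $n$-manifold without boundary.
\end{itemize}
\end{theorem}

For instance, a group whose cones are all homeomorphic to cones of a hyperbolic knot group is hyperbolic relative to virtually $\Z^2$ subgroups. It also follows that, although there is a group with one cone whose pieces are $2$-spheres \cite[\S 2.2]{Dr2}, no group has this property in all its cones.

We do not know whether Theorem \ref{itop} remains true when pieces of different dimensions are allowed. That case is covered here only up to bi-Lipschitz equivalence, by Theorem \ref{ichar}.

Apart from \cite{DS} and \cite{Dr2}, the closest earlier result is that of Coulon, Hull and Kent \cite{CHK}. They deduce relative hyperbolicity of a finitely presented group from a single cone, assuming that it is tree-graded with respect to limits of suitably separated subsets given beforehand. In the opposite direction, Osin and Sapir \cite{OS} and Sisto \cite{Si} describe the cones of a relatively hyperbolic group in terms of the cones of its peripheral subgroups.

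\subsection{Organization of the paper}

Section \ref{sprel} collects facts on ultralimits and on pieces.

Section \ref{sdiv} is devoted to the uniformity statement in Theorem \ref{imetric}. A plain compactness argument does not give it, because a limit of pieces with worse and worse divergence may break up into pieces with good divergence. Proposition \ref{gap} shows that the latter cannot all be uniformly good, and an induction on countable ordinals concludes (Theorem \ref{unif}).

In Section \ref{satg} we introduce \emph{bars}, which are pairs of points of $X$ that single out a piece at their own scale. The sets in $\aaa$ are obtained by following bars from one scale to the next. In Section \ref{srig} this is combined with a result of \cite{Dr2} to prove Theorems \ref{iinv} and \ref{ichar}.

Theorem \ref{itop} is proved in Section \ref{stop}. A degree argument shows that a limit of pieces is either a piece or a tree. Trees would arise if, say, a piece were a hyperbolic plane. They are excluded using the fact that a group has only finitely many orbits of bars of a given length.

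\section{Preliminaries}\label{sprel}

\subsection{Ultralimits and asymptotic cones}

We write $B(c,r)$ for the open ball. Ultrafilters $\omega$ are non-principal and live on countable sets.

Given geodesic spaces $Y_i$, points $y_i\in Y_i$ and arbitrary numbers $d_i>0$, we call the pointed ultralimit $\lim_\omega(Y_i,y_i,\dist/d_i)$ a \emph{limit} of the spaces $Y_i$, or an \emph{$\omega$-limit} if the ultrafilter matters. It is complete and geodesic. When $Y_i=X$ for all $i$ and $\lim_\omega d_i=\infty$, it is an \emph{asymptotic cone} of $X$. A limit of asymptotic cones of $X$ is an asymptotic cone of $X$, for the product ultrafilter \cite[\S 3]{DS}.

\begin{rmk}\label{lift}
Paths of bounded rescaled length, parametrized proportionally to arc length, have a path as their limit. Conversely, let a path in a limit join $a=\lim_\omega a_i$ to $b=\lim_\omega b_i$, have length less than $\ell$, and lie at distance greater than $\rho$ from $c=\lim_\omega c_i$. Then \uas\ there is a path from $a_i$ to $b_i$ of length less than $\ell d_i$, at distance greater than $\rho d_i$ from $c_i$. To see this, subdivide the path finely and join representatives of consecutive points by geodesics. We say that the path \emph{lifts}.
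\end{rmk}

\subsection{Pieces}

Let $Z$ be a complete geodesic space. A point \emph{separates} $a$ from $b$ if it lies on every path from $a$ to $b$. The space $Z$ is tree-graded with respect to its pieces, with the convention of \cite{Dr2} that pieces need not cover $Z$. We use the following facts from \cite[\S 2]{DS}.
\begin{itemize}
\item[$(P_1)$] Pieces are closed, and two distinct pieces share at most one point.
\item[$(P_2)$] Every path-connected subset without cut-points and with more than one point, for instance a simple loop, lies in a piece. An arc whose endpoints lie in a piece is contained in it.
\item[$(P_3)$] Each $z\in Z$ has a unique nearest point $\pi_P(z)$ in a piece $P$. The map $\pi_P$ is $1$-Lipschitz and is constant along paths disjoint from $P$. A path from $z$ to $P$ first meets $P$ at $\pi_P(z)$.
\end{itemize}
In particular
\begin{equation}\label{proj}
\dist(z,p)=\dist(z,P)+\dist(\pi_P(z),p)\qquad\text{for all }p\in P.
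\end{equation}

\begin{lemma}\label{seg}
\begin{itemize}
\item[(1)] Let $\g$ be a geodesic from $a$ to $b$. A point of $\g$ which does not separate $a$ from $b$ is interior to a segment of $\g$ lying in a piece. An open segment of $\g$ consisting of such points lies in a single piece.
\item[(2)] If $E\subset Z$ has more than one point and any two points of $E$ lie in a common piece, then $E$ lies in a piece.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take an arc from $a$ to $b$ avoiding the point. A sub-arc of it and a segment of $\g$ having the point in its interior form a simple loop, and $(P_2)$ applies. The second assertion follows from $(P_1)$ and connectedness.

(2) Let $P$ contain two points $x,y$ of $E$. If $z\in E\setminus P$, then $\pi_P(z)$ differs from $z$ and from one of $x,y$, and separates these two points. So they lie in no common piece.
\end{proof}

\begin{lemma}\label{full}
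Let $P_i$ be a piece of $Y_i$, let $Y$ be a limit of the $Y_i$ with basepoints in $P_i$, and let $Z=\lim_\omega P_i\subset Y$. A piece of $Y$ having two points in $Z$ is contained in $Z$. Consequently every piece of $Z$ is a piece of $Y$.
\end{lemma}

\begin{proof}
The map $\pi=\lim_\omega\pi_{P_i}$ is a continuous retraction onto $Z$, constant on each ball $B(y,\dist(y,Z))$. So a path from $y\notin Z$ to $Z$ first meets $Z$ at $\pi(y)$. If a piece of $Y$ contained $y$ and two points of $Z$, then $\pi(y)$ would be a cut-point of it. The last assertion follows from $(P_2)$.
\end{proof}

A geodesic space $X$ is \emph{asymptotically tree-graded} with respect to a collection of subsets $\aaa$ if each cone of $X$ is tree-graded with respect to the non-empty limits of sequences in $\aaa$, two sequences being identified only when they agree \uas\ (\cite{DS}, \cite{Dr2}).

\section{Spaces of linear divergence}\label{sdiv}

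\subsection{First properties}

A triple $(a,b,c)$ for which there is no path as in Definition \ref{dwide} is called a \emph{$\lambda$-obstruction}. Its three points are distinct. Linear divergence is a bi-Lipschitz invariant of geodesic spaces, and it excludes cut-points. The following converse is the argument of \cite{DMS}.

\begin{lemma}\label{nocut}
Let $P$ be an unbounded geodesic space such that no limit of the constant sequence $P$ has a cut-point. Then $P$ has linear divergence. In particular the cones of a wide group have linear divergence.
\end{lemma}

\begin{proof}
Suppose that $(a_i,b_i,c_i)$ is an $i$-obstruction for each $i\geq 2$, and put $d_i=\dist(c_i,\{a_i,b_i\})$. A geodesic $[a_i,b_i]$ meets $B(c_i,d_i/i)$, so its length is at least $d_i$. Let $a_i',b_i'$ be its first and last points at distance $d_i$ from $c_i$. In the limit with basepoints $c_i$ and scales $d_i$, the points $a',b'$ are joined by a broken geodesic avoiding $c$. Lift it, and substitute the lift for $[a_i',b_i']$. For large $i$ this contradicts the choice of the triple.
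\end{proof}

\begin{lemma}\label{short}
Let all the pieces of a complete geodesic space $Z$ be $\lambda$-wide. If $a$ and $b$ are joined by a path avoiding $B(c,\rho)$, then they are joined by a path of length at most $\lambda\,\dist(a,b)$ avoiding $B(c,\rho/\lambda)$.
\end{lemma}

\begin{proof}
Consider the non-trivial segments $[p,q]$ in which a geodesic $[a,b]$ meets the pieces $P$. Their interiors are disjoint. By Lemma \ref{seg} every point of $[a,b]$ outside these interiors, including each $p$ and $q$, separates $a$ from $b$, and so lies outside $B(c,\rho)$. Replace each $[p,q]$ by the path in $P$ provided by Definition \ref{dwide} for the triple $(p,q,\pi_P(c))$. By (\ref{proj}) this path avoids $B(c,\rho/\lambda)$. Parametrizing it with constant speed on the same interval as $[p,q]$, we obtain a $\lambda$-Lipschitz path from $a$ to $b$.
\end{proof}

\subsection{Tied pairs}

We need a quantitative version of the property of lying in a common piece.

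\begin{definition}
Let $\eta,r>0$ and $k\geq2$. Two points $a,b$ of a geodesic space are \emph{$(\eta,k)$-tied at scale $r$} if for every point $c$ there is a path $\pgot$ from $a$ to $b$ such that
$$
\mathrm{length}(\pgot)<kr\qquad\text{and}\qquad \dist(c,\pgot)>\frac{\dist(c,\{a,b\})-\eta r}{k}\,.
$$
\end{definition}

The property persists when $k$ increases.

\begin{lemma}\label{tied}
\begin{itemize}
\item[(1)] Two points of a piece $P$ of $Z$ which are tied in $P$ are tied in $Z$, with the same parameters.
\item[(2)] Given two points of a piece and $\eta,r>0$, the points are $(\eta,k)$-tied at scale $r$ for some $k$. If the piece is $\lambda$-wide and the points are at distance at most $Cr$, with $C\geq1$, one can take $k=3C\lambda$.
\end{itemize}
Now let $a=\lim_\omega a_i$ and $b=\lim_\omega b_i$ be points of a limit with scales $d_i$, and let $r=\lim_\omega r_i/d_i\in(0,\infty)$.
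\begin{itemize}
\item[(3)] If $a,b$ are $(\eta,k)$-tied at scale $r$, then \uas\ $a_i,b_i$ are $(\eta,k)$-tied at scale $r_i$.
\item[(4)] If \uas\ $a_i,b_i$ are $(\eta,k)$-tied at scale $r_i$, then every point separating $a$ from $b$ is within $\eta r$ of $\{a,b\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Use the path given for $\pi_P(c)$, and (\ref{proj}).

(2) The second assertion is clear. For the first, let $\g$ be a geodesic from $a$ to $b$ and let $D=\dist(c,\{a,b\})$. If $D<\eta r$ or $D\geq\dist(a,b)$, use $\g$. The points of $\g$ at distance at least $\eta r/2$ from its ends form a compact set, and each is avoided by a broken geodesic from $a$ to $b$. So there are finitely many such paths, and $0<\theta<\eta r/2$, such that every point of this set is at distance greater than $2\theta$ from one of them. Each remaining point $c$ is at distance greater than $\theta$ from one of these paths or from $\g$. It suffices to take $k$ large.

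(3) Suppose that the condition fails at points $c_i$. If $(c_i)$ has a limit $c$, the path given for $c$ lifts, a contradiction. Otherwise a geodesic $[a_i,b_i]$ satisfies both inequalities \uas.

(4) If $\dist(c,\{a,b\})>\eta r$, the limit of the paths given for representatives of $c$ avoids $c$.
\end{proof}

\subsection{Passing from the limits to the sequence}

\begin{proposition}\label{gap}
Let $P_i$ be geodesic spaces of linear divergence and let $\omega$ be an ultrafilter. Assume that every piece of every $\omega$-limit of the $P_i$ is $\lambda$-wide. Then \uas\ $P_i$ is $12\lambda$-wide.
\end{proposition}

\begin{proof}
Put $K=3\lambda$ and $L=(2K+2)K^2$. Say that $x,y$ are \emph{joined around $c$ at scale $u$} if some path from $x$ to $y$ has length less than $Ku$ and lies at distance greater than $u/K$ from $c$.

\medskip

\textsc{Step 1.}\quad We show that \uas\ $P_i$ has the two properties below, for all $u>0$.
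\begin{itemize}
\item[$(a)$] If $x,y$ are at distance $u$ from $c$ and are joined by a path of length at most $Lu$ avoiding $B(c,u)$, then they are joined around $c$ at scale $u$.
\item[$(b)$] Let $\g:[-u,u]\to P_i$ be a geodesic. If for all $|t|\leq u/2$ the points $\g(t\pm u/4)$ are joined around $\g(t)$ at scale $u/4$, then $\g(\pm u)$ are joined around $\g(0)$ at scale $u$.
\end{itemize}
If one of them fails \uas, choose counterexamples, rescale so that $u=1$, and pass to the $\omega$-limit. In case $(a)$, Lemma \ref{short} gives a path of length at most $2\lambda$ avoiding $B(c,1/\lambda)$. In case $(b)$, Lemma \ref{seg} shows that $\g([-1/2,1/2])$ lies in a piece, so $\g(\pm1)$ are joined by a path of length at most $\lambda+1$ avoiding $B(\g(0),1/(2\lambda))$. In either case the path lifts and gives a contradiction.

Fix $P=P_i$ satisfying $(a)$ and $(b)$. It is $\Lambda$-wide for some $\Lambda$, on which we have no control. Fix a geodesic $\g:[-u,u]\to P$. Call a pair $(t,v)$, with $|t|+v\leq u$, \emph{good} if $\g(t\pm v)$ are joined around $\g(t)$ at scale $v$.

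\medskip

\textsc{Step 2.}\quad We show that there is $v_0>0$ such that $(t,v)$ is good whenever $|t|\leq 2u/3$ and $v\leq v_0$.

Let $c=\g(t)$. For geodesics $\gamma,\gamma'$ issuing from $c$, of length at least $v$, write $\gamma\sim_v\gamma'$ if $\gamma(v)$ and $\gamma'(v)$ are joined around $c$ at scale $v$. We have
\begin{equation}\label{trans}
\gamma\sim_v\gamma'\ \text{ and }\ \gamma'\sim_v\gamma''\quad\Longrightarrow\quad\gamma\sim_w\gamma''\ \text{ for all }w\in[v/K^2,v/K].
\end{equation}
Indeed, going out along $\gamma$, following the two given paths and returning along $\gamma''$, we join $\gamma(w)$ to $\gamma''(w)$ outside $B(c,w)$ with length at most $(2K+2)v\leq Lw$, and $(a)$ applies. Taking $\gamma''=\gamma'$ and iterating, we see that $\gamma\sim_v\gamma'$ implies $\gamma\sim_w\gamma'$ for all $w\leq v/K$.

Put $\rho=u/(3\Lambda)$. The ends of $\g$ are joined by a path of length at most $2\Lambda u$ avoiding $B(c,\rho)$. Divide it by points $z_0,\dots,z_N$ into $N=\lceil24\Lambda^2\rceil$ sub-paths of length at most $\rho/4$. Let $\gamma_j$ be a geodesic from $c$ to $z_j$, with $\gamma_0$ and $\gamma_N$ contained in $\g$. Put $v_j=\dist(c,z_j)-\rho/4\geq3\rho/4$. The points $\gamma_j(v_j)$ and $\gamma_{j+1}(v_j)$ are joined through $z_j$ and $z_{j+1}$ by a path of length at most $\rho$ avoiding $B(c,v_j)$. By $(a)$, $\gamma_j\sim_{v_j}\gamma_{j+1}$, and hence $\gamma_j\sim_w\gamma_{j+1}$ for all $w\leq\rho/(2K)$. By (\ref{trans}) and induction, $\gamma_0\sim_w\gamma_j$ for all $w\leq\rho/(2K^j)$. So $v_0=\rho/(2K^N)$ works.

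\medskip

\textsc{Step 3.}\quad If $(0,u)$ were not good, repeated use of $(b)$ would give pairs $(t_j,4^{-j}u)$ which are not good, with $t_0=0$ and $|t_{j+1}-t_j|\leq4^{-j}u/2$. Then $|t_j|\leq2u/3$, contrary to Step 2. Thus the ends of any geodesic of length $2u$ in $P$ are joined around its midpoint at scale $u$.

Let now $a,b,c\in P$ and $r=\dist(c,\{a,b\})$. If a geodesic $[a,b]$ contains a point $m$ of $B(c,r/(4K))$, replace its segment of length $r$ centered at $m$ by a path around $m$ at scale $r/2$. The resulting path avoids $B(c,r/(4K))$ and has length at most $(1+K)\,\dist(a,b)$. So $P$ is $4K$-wide.
\end{proof}

\subsection{Uniformity}

\begin{theorem}\label{unif}
Let $\pp$ be a class of complete geodesic spaces of linear divergence. Assume that every piece of every limit of members of $\pp$ belongs to $\pp$. Then there is $\lambda$ such that all members of $\pp$ are $\lambda$-wide.
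\end{theorem}

\begin{proof}
A \emph{pattern} is a finite, possibly empty, sequence $(k_1,\dots,k_l)$ of integers $k_j\geq2$. It \emph{occurs} in a geodesic space if there are points $x_1,\dots,x_{3l}$ such that, with $r=\dist(x_1,x_2)$, for every $j\leq l$:
\begin{itemize}
\item $(x_{3j-2},x_{3j-1},x_{3j})$ is a $j$-obstruction;
\item for $p<q\leq3j$ one has $r/k_j<\dist(x_p,x_q)<k_jr$, and $x_p,x_q$ are $(1/j,k_j)$-tied at scale $r$.
\end{itemize}
We make three observations.

\medskip

(i) \emph{If a pattern of length $l$ occurs in $P\in\pp$ and $P$ is not $(l+2)$-wide, then an extension of it of length $l+1$ occurs in $P$.} Indeed, a small perturbation of an $(l+2)$-obstruction is an $(l+1)$-obstruction, so there is one which is disjoint from $\{x_1,\dots,x_{3l}\}$. Lemma \ref{tied}, (2), provides $k_{l+1}$.

\medskip

(ii) \emph{If a pattern occurs in a piece $Q$ of an $\omega$-limit $Z$ of spaces $P_i$, then \uas\ it occurs in $P_i$.} By $(P_3)$, a path in $Z$ with ends in $Q$ projects to a path in $Q$ which is no longer and is contained in the original one. So an obstruction in $Q$ is an obstruction in $Z$. Its representatives are \uas\ obstructions, since otherwise a limit of paths would exist. The other conditions pass to $P_i$ by Lemma \ref{tied}, (1) and (3).

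\medskip

(iii) \emph{There is no infinite sequence all of whose initial segments occur in members of $\pp$.} Otherwise choose for each $l$ an occurrence of the segment of length $l$, and take a limit with basepoints $x_1$ and scales $r$. We obtain distinct points $x_1,x_2,\dots$ in the limit. By Lemma \ref{tied}, (4), no two of them are separated by a third point of the limit. By Lemma \ref{seg} they all lie in one piece $Q$. Since paths lift, $(x_{3j-2},x_{3j-1},x_{3j})$ is a $(j-1)$-obstruction for every $j\geq2$. So $Q$ does not have linear divergence, although $Q\in\pp$.

\medskip

By (iii), the patterns occurring in members of $\pp$ form a countable tree without infinite branches. Hence each has a \emph{rank}, a countable ordinal which strictly decreases when the pattern is extended. Let $\pp_\alpha$ consist of the members of $\pp$ in which only patterns of rank at least $\alpha$ occur. Then $\pp_0=\pp$, and $\pp_\alpha$ is empty once $\alpha$ exceeds the rank of the empty pattern.

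Call a class \emph{non-uniform} if there is no $\lambda$ for which all its members are $\lambda$-wide. Such a class is non-empty. Assuming that $\pp$ is non-uniform, we prove by induction that $\pp_\alpha$ is non-uniform for every countable $\alpha$, which is absurd.

Let $\alpha>0$. Choose a non-decreasing sequence $\alpha_i<\alpha$ with $\sup(\alpha_i+1)=\alpha$, spaces $P_i\in\pp_{\alpha_i}$ which are not $i$-wide, and an ultrafilter $\omega$. By Proposition \ref{gap}, the pieces $Q$ of the $\omega$-limits of the $P_i$ form a non-uniform class. By (ii) and (i), a pattern occurring in such a $Q$ has a proper extension occurring in $P_i$, for infinitely many $i$. Its rank therefore exceeds every $\alpha_i$. Thus all these pieces belong to $\pp_\alpha$.
\end{proof}

\begin{cor}\label{cunif}
If every piece of every asymptotic cone of a geodesic space $X$ has linear divergence, then all these pieces are $\lambda$-wide for the same $\lambda$.
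\end{cor}

\begin{proof}
A limit of cones is a cone. By Lemma \ref{full}, the class of spaces isometric to pieces of cones of $X$ satisfies the hypothesis of Theorem \ref{unif}.
\end{proof}

\section{Asymptotically tree-graded structures}\label{satg}

\subsection{Bars}

Put $\varepsilon=1/100$ and fix $k_0\geq2$, to be chosen later.

\begin{definition}
A \emph{bar} in a geodesic space is an ordered pair $e=(a,b)$ of distinct points which are $(\varepsilon,k_0)$-tied at scale $|e|=\dist(a,b)$. We call $a$ its \emph{origin} and $|e|$ its \emph{length}. A \emph{limit bar} in a cone of $X$ is a pair of distinct points which is the limit of a sequence of bars of $X$.
\end{definition}

By Lemma \ref{tied}, (3), a bar in a cone is a limit bar, and any representatives of it are \uas\ bars.

Let $e=(a,b)$ be a limit bar. By Lemmas \ref{tied}, (4), and \ref{seg}, a geodesic from $a$ to $b$ lies in a piece, apart from segments of length $\varepsilon|e|$ at its two ends. There is at most one piece within $|e|/10$ of both $a$ and $b$. Indeed, a piece $P'\neq P$ projects to a single point of $P$, so by (\ref{proj}) the points of $P$ within $|e|/5$ of $P'$ form a set of diameter at most $2|e|/5$. We denote this piece by $P(e)$.

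\begin{definition}
The space $X$ is \emph{coherent} if for all $\eta>0$ and $C\geq1$ there is $k$ with the following property. For every limit bar $e$ in every cone of $X$, any two points of $P(e)$ within $C|e|$ of the origin of $e$ are $(\eta,k)$-tied at scale $|e|$.
\end{definition}

Two bars $e,f$ are \emph{$C$-close} if their lengths and the distance between their origins are at most $C\min(|e|,|f|)$.

\begin{lemma}\label{adj}
Let $X$ be coherent and let $C\geq1$. There is a relation between $C$-close bars of $X$, called \emph{$C$-adjacency} and invariant under isometries, with the following property. If limit bars $e,f$ in a cone are the limits of $C$-close bars $e_i,f_i$, then $P(e)=P(f)$ if and only if \uas\ $e_i$ is $C$-adjacent to $f_i$.
\end{lemma}

\begin{proof}
Let $\eta=\varepsilon/C$, and let $k$ be given by coherence for $\eta$ and $3C$. Declare $e$ to be $C$-adjacent to $f$ if there are points $x_1,x_2$ within $2\varepsilon|e|$ of the respective ends of $e$, and points $x_3,x_4$ within $2\varepsilon|f|$ of the respective ends of $f$, which are pairwise $(\eta,k)$-tied at scale $|e|$.

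If $P(e)=P(f)$, use representatives of the projections of the four ends to this piece, and Lemma \ref{tied}, (3).

Conversely, assume adjacency \uas, and let $x_1,\dots,x_4$ be the limit points. Put $P=P(e)$ and let $x\in\{x_3,x_4\}$. One of $x_1,x_2$, say $x_1$, is at distance greater than $|e|/3$ from $\pi_P(x)$. As $\dist(x_1,P)\leq3\varepsilon|e|$, we have $\pi_P(x_1)\neq\pi_P(x)$, so $\pi_P(x)$ separates $x$ from $x_1$. By Lemma \ref{tied}, (4), $\dist(x,P)\leq\eta|e|\leq\varepsilon|f|$. Both ends of $f$ are therefore within $3\varepsilon|f|$ of $P$, and $P(f)=P$.
\end{proof}

\begin{rmk}\label{transfer}
Consider an implication between adjacencies among a fixed finite number of bars, all mutually $C'$-close for a fixed $C'$. If it is true when ``adjacent'' is read as ``having the same piece'', then it is true for all sufficiently long bars of $X$. Otherwise one takes a limit of longer and longer counterexamples and applies Lemma \ref{adj}.
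\end{rmk}

\subsection{Construction of the collection of subsets}

\begin{theorem}\label{metric}
Let $X$ be a geodesic space such that every piece of every asymptotic cone of $X$ has linear divergence. Then all these pieces are $\lambda$-wide for the same $\lambda$. Moreover $X$ is asymptotically tree-graded with respect to a collection $\aaa$, invariant under all isometries of $X$, whose limit sets in each cone are exactly the pieces.
\end{theorem}

\begin{proof}
Corollary \ref{cunif} gives $\lambda$. Take $k_0=3\lambda$. By Lemma \ref{tied}, (2), $X$ is coherent, and any two distinct points of a piece form a bar. In this proof ``adjacent'' means $100$-adjacent.

\medskip

\textsc{Step 1.}\quad We define an equivalence relation on long bars.

The \emph{level} of a bar $e$ is $\lfloor\log_2|e|\rfloor$. Two bars of the same level $j$ are \emph{near} if their origins are within $10\cdot2^j$. If $e$ has level $j$, $f$ has level $j+1$, their origins are within $2^j$ and $e$ is adjacent to $f$, we call $f$ a \emph{parent} of $e$ and $e$ a \emph{child} of $f$. Parents of near bars are near. An ancestor of level $j$ of a bar has its origin within $2^j$ of the origin of that bar.

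There is $j_0$ such that the following hold for bars of level at least $j_0$.
\begin{itemize}
\item[$(A_1)$] Every bar has a parent and a child.
\item[$(A_2)$] Adjacency is an equivalence relation on any set of pairwise near bars.
\item[$(A_3)$] If $e,f$ are near and have parents $e',f'$, then $e$ is adjacent to $f$ if and only if $e'$ is adjacent to $f'$.
\end{itemize}
Properties $(A_2)$ and $(A_3)$ follow from Remark \ref{transfer}. Suppose that bars of levels $j_i\to\infty$ violate $(A_1)$, and let $e=(a,b)$ be their limit at scales $2^{j_i}$. The piece $P=P(e)$ is geodesic and unbounded. So it contains bars with origin $\pi_P(a)$ and of lengths $3$ and $3/4$. By Lemma \ref{adj} their representatives are \uas\ parents and children of the given bars, a contradiction.

From now on all bars of $X$ have level at least $j_0$. Given two bars, choose a line of successive ancestors for each. The ancestors of level $j$ are near for all large $j$. Call the bars \emph{equivalent} if these ancestors are adjacent for all large $j$. By $(A_2)$ and $(A_3)$ this does not depend on the choices, and is an equivalence relation. A bar is equivalent to its parents, and two near bars are equivalent if and only if they are adjacent.

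For a class $\cl$, let $A_\cl$ be the set of origins of the bars of level $j_0$ in $\cl$. Let $\aaa$ be the collection of the sets $A_\cl$. It is invariant under isometries. Passing to descendants or to ancestors, we get for every $j\geq j_0$:
\begin{itemize}
\item[$(*)$] the origin of a bar of level $j$ in $\cl$ is within $2^j$ of $A_\cl$, and each point of $A_\cl$ is within $2^j$ of the origin of a bar of level $j$ in $\cl$.
\end{itemize}

\medskip

\textsc{Step 2.}\quad Fix a cone, with scales $d_i$. Let $e=\lim_\omega e_i$ and $f=\lim_\omega f_i$ be limit bars. We claim that
\begin{equation}\label{same}
P(e)=P(f)\quad\Longleftrightarrow\quad e_i\text{ and }f_i\text{ are equivalent \uas}.
\end{equation}
Replacing one of the sequences by a sequence of parents changes neither side, by Lemma \ref{adj}. After finitely many such replacements $e_i$ and $f_i$ are \uas\ near. The claim is then Lemma \ref{adj}.

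\medskip

\textsc{Step 3.}\quad Let $e=\lim_\omega e_i$ be a limit bar, let $\cl_i$ be the class of $e_i$, and let $A=\lim_\omega A_{\cl_i}$. We show that $A=P(e)$. Let $\delta>0$.

If $y\in A$, then $(*)$ with $j=\lfloor\log_2(\delta d_i)\rfloor$ gives a limit $f$ of bars in $\cl_i$, of length between $\delta/2$ and $2\delta$, with origin within $\delta$ of $y$. By (\ref{same}), $P(f)=P(e)$, so $\dist(y,P(e))\leq2\delta$.

If $y\in P(e)$, take a bar of length $\delta$ in $P(e)$ with origin $y$. By (\ref{same}) its representatives lie in $\cl_i$ \uas, and by $(*)$ we get $\dist(y,A)\leq\delta$. Both sets are closed, so they are equal.

Every piece contains a bar, and so is a limit set of $\aaa$. Conversely, if $\lim_\omega A_{\cl_i}$ is non-empty, then by $(*)$ some bars in the classes $\cl_i$ converge to a limit bar, so this set is a piece. Finally, by (\ref{same}), two sequences of classes with the same non-empty limit set agree \uas. The cone is tree-graded with respect to its pieces, and the proof is complete.
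\end{proof}

\section{Rigidity of groups hyperbolic relative to wide subgroups}\label{srig}

We use two known results.
\begin{itemize}
\item[$(R_1)$] (\cite[Theorem 1.11 and \S 4]{DS}) If $G$ is hyperbolic relative to $H_1,\dots,H_m$, then the $H_j$ are undistorted and $G$ is asymptotically tree-graded with respect to their left cosets.
\item[$(R_2)$] (\cite[Proposition 5.5]{Dr2}) Let $G$ be asymptotically tree-graded with respect to a collection of subsets which is invariant under left translations, and no member of which is at finite Hausdorff distance from $G$. Then $G$ is hyperbolic, or is hyperbolic relative to subgroups each of which is at finite Hausdorff distance from a member of the collection.
\end{itemize}

Let $G$ be hyperbolic relative to wide subgroups $H_j$. By $(R_1)$ each cone of $G$ is tree-graded with respect to limits of cosets. These are bi-Lipschitz equivalent to cones of the $H_j$, so they have no cut-points, and they are the pieces. Hence:

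\begin{rmk}\label{rpieces}
Up to bi-Lipschitz equivalence, the pieces of the cones of $G$ are exactly the cones of the subgroups $H_j$.
\end{rmk}

\begin{theorem}\label{char}
A group $G$ is hyperbolic relative to wide subgroups if and only if every piece of every one of its asymptotic cones has linear divergence.
\end{theorem}

\begin{proof}
Necessity follows from Remark \ref{rpieces} and Lemma \ref{nocut}.

For sufficiency, apply Theorem \ref{metric} to a Cayley graph of $G$, and replace each set in $\aaa$ by the set of vertices within distance $1$ of it. This does not change the limit sets. If some $A\in\aaa$ is at finite Hausdorff distance from $G$, then each cone of $G$ is a piece, so $G$ is wide and we take the family $\{G\}$. Otherwise $(R_2)$ applies. If $G$ is hyperbolic we take the empty family. In the remaining case each peripheral subgroup $H$ is undistorted and is at finite Hausdorff distance from some $A\in\aaa$. So each cone of $H$ is bi-Lipschitz equivalent to a limit set of $A$, which is a piece. Thus $H$ is wide.
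\end{proof}

\begin{theorem}\label{inv}
Let $G$ be hyperbolic relative to wide subgroups $H_1,\dots,H_m$, and let each asymptotic cone of $G'$ be bi-Lipschitz equivalent to some asymptotic cone of $G$. Then $G'$ is hyperbolic relative to wide subgroups, every cone of which is bi-Lipschitz equivalent to a cone of some $H_j$.
\end{theorem}

\begin{proof}
A bi-Lipschitz homeomorphism sends pieces onto pieces and preserves linear divergence. Apply Theorem \ref{char} and Remark \ref{rpieces} to both groups.
\end{proof}

If the $H_j$ are proper subgroups and $G$ is infinite, then the cones of $G$ have cut-points. So $G'$ is not wide, and its peripheral subgroups are proper too.

\section{Topological rigidity}\label{stop}

\begin{cvn}\label{cman}
In this section $n\geq2$ and $X$ is a Cayley graph of a group $G$. Until Theorem \ref{top} we assume that every piece of every cone of $X$ is an $(n-1)$-connected topological $n$-manifold without boundary. A ``piece of a cone'' means a piece of an asymptotic cone of $X$.
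\end{cvn}

By Lemma \ref{full}, the pieces of a limit of pieces of cones are again such manifolds.

\subsection{Controlled extension of maps}

\begin{lemma}\label{approx}
Let $Z$ be a complete geodesic space whose pieces are $(n-1)$-connected manifolds, and let $1\leq j\leq n-1$. Every continuous map $f:S^j\to Z$ is a uniform limit of null-homotopic maps.
\end{lemma}

\begin{proof}
Let $\delta>0$. Take a finite $\delta$-dense subset of $f(S^j)$. Build a finite topological tree $T$ containing it, by joining each point in turn to the part already built by a shortest geodesic. By $(P_2)$ a piece meets $T$ in a subtree, if at all. By $(P_1)$ the lengths of these subtrees have finite sum. Let $W$ be the union of $T$ and the finitely many pieces $P$ with $\diam(P\cap T)>\delta$. These pieces meet one another only in $T$, and manifolds and finite trees are absolute neighborhood retracts. So $W$ is homotopy equivalent to a wedge of these pieces, and is $(n-1)$-connected.

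Let $U$ be a component of $Z\setminus T$. The points of $T$ which are nearest to some point of $U$ are dense in $\partial U$. Two distinct such points are joined by an arc through $U$ and by an arc in $T$, so they lie in a common piece. By Lemma \ref{seg}, (2), either $\partial U$ is a point or it lies in a unique piece.

For each piece $P$ meeting $T$, let $r_P$ be the identity if $\diam(P\cap T)>\delta$, and a retraction of $P$ onto the tree $P\cap T$ otherwise. Define $R:Z\to W$ to be the identity on $T$. On a component $U$, let $R$ be the constant $\partial U$ if this is a point, and $r_P\circ\pi_P$ otherwise, where $P\supset\partial U$.

The map $R$ is continuous on each $U$. Let $z_l\in U_l$ converge to $t\in T$, and let $t_l\in\partial U_l$ be nearest to $z_l$, so that $t_l\to t$. After passing to a subsequence there are three cases. If the $\partial U_l$ are points, then $R(z_l)=t_l$. If the $U_l$ correspond to one piece $P$, then $R(z_l)=r_P\pi_P(z_l)\to t$. If they correspond to distinct pieces $P_l$, then $\diam(P_l\cap T)\to0$, and eventually $R(z_l)$ and $t_l$ both lie in $P_l\cap T$. So $R$ is continuous.

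Points within $\delta$ of $T$ are moved by at most $2\delta$. Hence $R\circ f$ is null-homotopic and $2\delta$-close to $f$.
\end{proof}

The next lemma is proved by the method of repeated subdivision used by Gromov \cite[\S 5.F]{Gr2} and Riley \cite{Ri} to study the connectivity of cones. Simplices carry the metric of the regular simplex of side $1$. The \emph{size} of a map on a simplex is the diameter of the image of its set of vertices.

\begin{lemma}\label{ext}
For $1\leq j\leq n$ there is a bounded non-decreasing function $\mu_j$, with $\mu_j(t)\to0$ as $t\to0$, having the following property. Every map from the vertices of a simplicial complex of dimension at most $j$ to a piece of a cone extends to a map $F$ on the complex such that
$$
\dist(F(x),F(y))\leq s\,\mu_j(|x-y|)
$$
whenever $x,y$ lie in a simplex on which $F$ has size $s$.
\end{lemma}

\begin{proof}
For $j=1$ use geodesics. Assume the statement for some $j<n$, and let $\Delta$ be a $(j+1)$-simplex. Call a map from $\partial\Delta$ to a piece of a cone \emph{admissible} if it satisfies the estimate with $\mu_j$ on every proper face. We must extend admissible maps to $\Delta$ with uniform control. Those of size $0$ are constant. The others can be rescaled to have size $1$, and then they have a common bounded modulus of continuity $\nu$.

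For $x\in\Delta$ let $\bar x$ be a nearest point of $\partial\Delta$. For each $l\geq1$ fix a locally finite triangulation $T_l$ of the interior of $\Delta$, in which the diameter of each simplex is at most $1/l$ times its distance from $\partial\Delta$.

\medskip

\textsc{Step 1.}\quad We show that there is $l_0$ such that for every admissible $f$ of size $1$ there are $l\leq l_0$ and a map $h$, from the vertices of $T_l$ to the same piece, such that:
\begin{itemize}
\item $h(v)=f(\bar v)$ if $|v-\bar v|\leq1/l_0$;
\item the image of $h$ is within $l_0$ of the image of $f$;
\item $h$ has size at most $1/4$ on every simplex.
\end{itemize}
Otherwise let $f_i:\partial\Delta\to P_i$ be a counterexample for $l_0=i$. The limit of the $f_i$ is a continuous map $f$ to $Z=\lim_\omega P_i$. By Lemma \ref{approx} there is a continuous $\Phi:\Delta\to Z$ within $1/100$ of $f$ on $\partial\Delta$. Choose $\theta>0$ such that $\nu(3\theta)\leq1/100$ and $\Phi$ varies by at most $1/100$ over distances at most $\theta$. Choose $l$ such that $T_l$ has mesh at most $\theta$. Put $h_i(v)=f_i(\bar v)$ if $|v-\bar v|\leq\theta$. For the finitely many other vertices let $(h_i(v))$ represent $\Phi(v)$.

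On a simplex having only vertices of the first kind, $h_i$ has size at most $\nu(3\theta)$. On each of the finitely many other simplices the limit of the sizes is at most $5/100$. So $h_i$ has the three properties \uas, a contradiction.

\medskip

\textsc{Step 2.}\quad Extend $h$ to the $j$-skeleton of $T_l$ by the inductive hypothesis. On the boundary of each $(j+1)$-simplex of $T_l$ we get an admissible map of size at most $1/4$. Repeat the construction inside each of these simplices, and so on. Summing a geometric series, we see that all values assigned inside a simplex of size $s$ lie within $Ms$ of the images of its vertices, for a uniform $M$. A point which never lies on a skeleton belongs to a nested sequence of simplices whose sizes tend to $0$. Send it to the limit of the images of their vertices. This defines an extension $F$ of $f$.

Let $\mu(t)$ be the supremum of $\dist(F(x),F(y))$ over all extensions so obtained from admissible maps of size $1$, and all $|x-y|\leq t$. The function $\mu$ is bounded. Let $\mu_0=\lim_{t\to0}\mu(t)$. It remains to see that $\mu_0=0$, for then $\mu_{j+1}=\max(\mu_j,\mu)$ works.

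If $|x-\bar x|\leq\theta\leq1/(2l_0)$, then $x$ lies in a simplex of $T_l$ all of whose vertices $v$ satisfy $h(v)=f(\bar v)$ and $|\bar v-\bar x|\leq4\theta$. So $\dist(F(x),f(\bar x))\leq(2M+1)\nu(4\theta)$. Thus the contribution to $\mu_0$ of the pairs within $\theta$ of $\partial\Delta$ tends to $0$ with $\theta$. The other pairs, for small $t$, lie in a fixed finite set of closed simplices of $T_1,\dots,T_{l_0}$. For such a pair, the $(j+1)$-simplices of $T_l$ containing $x$ and $y$ have a common point whose distances to $x$ and $y$ tend to $0$ uniformly with $t$. On each of the two simplices $F$ is an extension of the same kind, of size at most $1/4$. Hence $\mu_0\leq\mu_0/4+\mu_0/4$, and $\mu_0=0$.
\end{proof}

\subsection{Limits of pieces}

\begin{proposition}\label{closed}
Let $Z$ be a limit of pieces $P_i$ of cones. If $Z$ has a piece $Q$, then $Z=Q$.
\end{proposition}

\begin{proof}
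Rescale the $P_i$ so that the scales of the limit are $1$. Suppose that $z=\lim_\omega z_i$ lies in $Z\setminus Q$, and let $c=\pi_Q(z)$. Let $D$ be the closed unit ball in $\R^n$. Since $Q$ is an $n$-manifold, there is an embedding $f:D\to Q$ with $f(0)=c$. Lipschitz functions are dense among continuous functions on a compact metric space. So there is an $\ell$-Lipschitz map $g:f(D)\to\R^n$ with $|g(f(v))-v|\leq1/20$ for all $v\in D$. Put
$$
\rho=\min\big(\dist(z,Q),\,\dist(c,f(\partial D))\big)>0 .
$$

Triangulate $D$ finely, with $0$ as a vertex. For each vertex $v$ choose a representative $(f_i(v))$ of $f(v)$, and extend it to $f_i:D\to P_i$ by Lemma \ref{ext}. The assignment $f_i(v)\mapsto g(f(v))$ on vertices is \uas\ $2\ell$-Lipschitz. It extends to a $2\ell\sqrt n$-Lipschitz map $g_i:P_i\to\R^n$. This constant and the function $\mu_n$ do not depend on the triangulation. So if the triangulation is fine enough, then \uas\ the image under $f_i$ of each simplex has diameter less than $\rho/2$, and
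\begin{equation}\label{id}
|g_i(f_i(v))-v|\leq1/10\qquad\text{for all }v\in D.
\end{equation}

We use homology modulo $2$. Let $U=\{y\in P_i\,;\,|g_i(y)|>1/2\}$. By (\ref{id}) the cycle $f_i|_{\partial D}$ lies in $U$, and its image under $g_i$ generates $H_{n-1}(\R^n\setminus\{0\})$. So $f_i$ defines a non-zero class in $H_n(P_i,U)$. Since $P_i$ is an $n$-manifold and $U$ is open, this class has non-zero image in $H_n(P_i,P_i\setminus\{y\})$ for some $y\notin U$ \cite[VIII.3.3]{Do}. In other words $f_i$ has non-zero degree at $y$. In particular $y=f_i(v)$ for some $v$, and $|v|\leq6/10$ by (\ref{id}).

The degree is constant along paths avoiding $f_i(\partial D)$. By (\ref{id}) the image of the segment $[v,0]$ is such a path, so the degree at $f_i(0)$ is non-zero. Next consider geodesics from $f_i(0)$ to $z_i$. Every point of their limit projects to $c$ in $Q$, so by (\ref{proj}) it is at distance at least $\rho$ from $f(\partial D)$. Hence \uas\ these geodesics avoid $f_i(\partial D)$, and the degree at $z_i$ is non-zero. But $\dist(z,f(D))\geq\rho$, so \uas\ $z_i\notin f_i(D)$. This is a contradiction.
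\end{proof}

\begin{cor}\label{coh}
For any choice of $k_0$ the following hold.
\begin{itemize}
\item[(1)] Let $e_i$ be limit bars in cones of $X$, converging to a pair of distinct points in a limit $Y$ of these cones. Then $\lim_\omega P(e_i)$ is a piece of $Y$.
\item[(2)] The space $X$ is coherent.
\end{itemize}
\end{cor}

\begin{proof}
(1) The pair $e=\lim_\omega e_i$ is a limit bar in the cone $Y$. Join the ends of each $e_i$ by a geodesic. The middle part of the limit geodesic lies both in $P(e)$ and in $Z=\lim_\omega P(e_i)$. By Lemma \ref{full}, $P(e)$ is a piece of $Z$, and by Proposition \ref{closed} it equals $Z$.

(2) Suppose that for some $\eta$ and $C$ there is a counterexample $(e_k,x_k,y_k)$ for every $k$. Take the limit at scales $|e_k|$, based at the origins. By (1) the limits of $x_k$ and $y_k$ lie in a common piece. Lemma \ref{tied}, (2) and (3), gives a contradiction.
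\end{proof}

\subsection{Bars at every scale}

We now choose $k_0$. The proof of the next lemma adapts Gromov's argument that a space whose cones are trees is hyperbolic (\cite[\S 2.A]{Gr2}, \cite{Dr1}).

\begin{lemma}\label{univ}
For $k_0$ large enough the following holds in every geodesic space. If some side of a geodesic triangle is not contained in the union of the other two, then some side contains both ends of a bar.
\end{lemma}

\begin{proof}
Take a counterexample for each $k_0=i$. Rescale it so that the largest distance from a point of a side to the union of the two other sides is $1$, and let $m_i$ realize this distance. Consider the limit based at $m=\lim_\omega m_i$. The sides converge to $\alpha\ni m$, $\beta$ and $\gamma$, each a geodesic segment, ray or line, or empty. Each lies within distance $1$ of the union of the other two, and $\beta\cup\gamma$ avoids $B(m,1)$.

Suppose that the two halves of $\alpha\setminus\{m\}$ lie in different components of the complement of $m$. Each half ends at a vertex or is unbounded, so its component meets $\beta\cup\gamma$. Hence one of the two components contains $\beta$ and the other contains $\gamma$. The common vertex of these two sides has therefore escaped to infinity, and $\beta$ contains a ray. Points of $\beta$ far from $m$ are within $1$ of the half $\alpha'$ of $\alpha$ lying in the same component, so $\alpha'$ is a ray. Then $\beta$ cannot end at a vertex of $\alpha$, so it is a line with both ends within distance $1$ of the ray $\alpha'$. This is impossible.

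So by Lemma \ref{seg} a non-trivial segment of $\alpha$ lies in a piece. By Lemma \ref{tied}, (2) and (3), representatives of its ends on the sides are \uas\ $(\varepsilon,k)$-tied at the scale of their distance, for a fixed $k$. This contradicts the choice of the triangles.
\end{proof}

Fix such a $k_0$. Then \emph{every neighborhood of a point in a piece of a cone contains a bar}. Indeed, a manifold of dimension $n\geq2$ has no local cut-points. So the ends of a very short geodesic can be joined, inside a small ball, by a broken geodesic avoiding its midpoint. Cut the resulting polygon into triangles by diagonals. If each side of each triangle lay in the union of the other two, the short geodesic would lie in the broken one. So Lemma \ref{univ} applies to one of the triangles.

The group is used in the following proposition.

\begin{proposition}\label{every}
There is $C_0$ with the following property. For every piece $P$ of a cone, every $x\in P$ and every $R>0$, there is a limit bar $f$ with $P(f)=P$ and $R\leq|f|\leq C_0R$, whose origin is within $3C_0^2R$ of $x$.
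\end{proposition}

\begin{proof}
In this proof the ends of bars of $X$ are vertices. Every bar in a cone is a limit of such bars. By Corollary \ref{coh}, Lemma \ref{adj} and Remark \ref{transfer} are available.

\medskip

\textsc{Step 1.}\quad We show that there is $C_0\geq2$ such that every bar $e$ of $X$ with $|e|\geq C_0$ has a \emph{predecessor}, meaning a bar of length at most $|e|/2$ which is $C$-close and $C$-adjacent to $e$ for some integer $C\leq C_0$.

Otherwise let $e_i$ be a counterexample for $C_0=i$, and let $e$ be the limit at scales $|e_i|$. The piece $P(e)$ contains a bar of length less than $1/2$. Its representatives are \uas\ $C$-close to $e_i$ for a fixed $C$, hence $C$-adjacent by Lemma \ref{adj}. This is a contradiction.

A \emph{chain} is a finite sequence of bars $e^0,e^1,\dots$ in which each is a predecessor of the next. Lengths grow along a chain by factors between $2$ and $C_0$. So the origin of $e^p$ is within $C_0|e^p|$ of the origin of $e^0$. Put $C_1=2C_0^2$. If two chains have the same first term, then any two terms $e^p,f^q$ of them, whose lengths differ by a factor at most $C_0$, are $C_1$-close.

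\medskip

\textsc{Step 2.}\quad We show that there is $r_1\geq C_0$ such that these terms $e^p,f^q$ are $C_1$-adjacent, provided the common first term has length at least $r_1$.

By Remark \ref{transfer} we can choose $r_1$ so that, for bars of length at least $r_1$, $C_1$-adjacency is reflexive and symmetric and has this property: if $e$ is $C_1$-close to $f$ and a predecessor of $e$ is $C_1$-adjacent to $f$, then so is $e$. Now use induction on $p+q$. If $p+q>0$, we may assume that $|e^p|\geq|f^q|$, and then $p\geq1$. The lengths of $e^{p-1}$ and $f^q$ differ by a factor at most $C_0$. So these bars are $C_1$-adjacent by induction, and therefore so are $e^p$ and $f^q$.

\medskip

\textsc{Step 3.}\quad Call a bar \emph{short} if its length lies in $[r_1,C_0r_1)$. By Step 1, every bar of length at least $r_1$ is the last term of a chain starting at a short bar. The group $G$ permutes the chains and has finitely many orbits of short bars. So there is $r_2$ such that a short bar which starts a chain reaching length $r_2$ starts chains reaching every length.

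Let $P$, $x$, $R$ be given, in a cone with scales $d_i$. Choose a bar $e=\lim_\omega e_i$ with ends in $P\cap B(x,R/2)$. Then $P(e)=P$ and $|e|<R$. Since $|e_i|\geq\max(r_1,r_2)$ \uas, the bar $e_i$ ends a chain whose short first term also starts a chain reaching length $Rd_i$. In this second chain let $f_i'$ be the first term of length at least $|e_i|$, and $f_i$ the first term of length at least $Rd_i$. Let $f',f$ be their limits.

By Step 2 and Lemma \ref{adj}, $P(f')=P(e)$. The number of steps from $f_i'$ to $f_i$ is bounded, so $P(f)=P(f')$ by Lemma \ref{adj} again. Finally $R\leq|f|\leq C_0R$, and the origin of $f$ is within $C_0|f|+C_0|e|+R/2\leq3C_0^2R$ of $x$.
\end{proof}

We now drop the assumption of Convention \ref{cman}.

\begin{theorem}\label{top}
Let $G$ be a group and let $n\geq2$. The following are equivalent:
\begin{itemize}
\item[(1)] $G$ is hyperbolic relative to virtually nilpotent subgroups of Hirsch length $n$;
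\item[(2)] every piece of every asymptotic cone of $G$ is homeomorphic to $\R^n$;
\item[(3)] every piece of every asymptotic cone of $G$ is an $(n-1)$-connected topological $n$-manifold without boundary.
\end{itemize}
\end{theorem}

\begin{proof}
The cones of a virtually nilpotent group of Hirsch length $h$ are homeomorphic to $\R^h$ \cite{Pa}. In particular such a group is wide if $h\geq2$. So (1) implies (2), by Remark \ref{rpieces}. Clearly (2) implies (3).

Assume (3), and let $P$ be a piece of a cone. By Proposition \ref{every}, $P$ is unbounded. Given points $x_i\in P$ and scales $R_i>0$, the same proposition gives limit bars $f_i$ with $P(f_i)=P$, which converge to a pair of distinct points at these basepoints and scales. By Corollary \ref{coh}, (1), the corresponding limit of $P$ is a piece, so it has no cut-point. By Lemma \ref{nocut}, $P$ has linear divergence.

By Theorem \ref{char}, $G$ is hyperbolic relative to wide subgroups $H_j$. By Remark \ref{rpieces} all cones of $H_j$ are $n$-manifolds. Being complete, geodesic and locally compact, they are proper. It follows that there is a bound, independent of $r\geq1$, on the number of balls of radius $r$ needed to cover a ball of radius $2r$ in $H_j$. So $H_j$ has polynomial growth, and it is virtually nilpotent \cite{Gr1}. Its Hirsch length is the dimension $n$ of its cones.
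\end{proof}

\end{document}
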